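\documentclass[10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\qb}{\bar q}
\newcommand{\Rc}{\check R}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large\textbf{Boundary entropy in bond percolation: the odd cylinder\\[1mm] and a proof of the logarithmic corrections}}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We obtain a determinant formula for the boundary loop generating function of critical bond percolation on a semi-infinite cylinder of odd size. This is the case missing from the finite-size theorem of de Gier, Jacobsen and Ponsaing. We then derive the large-size behaviour on the odd cylinder and on strips of both parities, with relative error $O(1/L)$, for every complex boundary loop weight outside an arc of the unit circle. The real crossover point is evaluated exactly. For the strip this proves the conjectured surface and corner terms. For the odd cylinder it gives a new logarithmic term.

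\tableofcontents

\section{Introduction}
The overlap between the ground state of a critical lattice model and a boundary state decays or grows exponentially with the system size, at a non-universal rate. Conformal field theory (CFT) predicts that the corrections are universal. A smooth boundary contributes a constant to the logarithm of the overlap \cite{AL}, while a corner contributes a term logarithmic in the size \cite{CP}.

De Gier, Jacobsen and Ponsaing \cite{dGJP} tested these predictions for bond percolation, with a weight $x$ on each loop that touches the boundary. Their Theorem~1 gives the overlap on cylinders of even size and on strips of any size. They left two problems open. One is to find the overlap on cylinders of odd size. The other is to prove their Conjecture~1, which gives the extensive and logarithmic terms for the strip. We solve both.

The closest later work concerns the open XXZ chain. Hagendorf and Li\'enardy \cite[Theorem~4]{HL} expressed a scalar product in that model as a two-parameter determinant $D_n(x,y)$, which contains the strip determinants of \cite{dGJP}. Hagendorf and Parez \cite{HP} obtained asymptotics on the curve $xy=1$, $x>0$, where the determinant reduces to a symplectic character. On that curve the power of $n$ does not depend on $x$. The strips correspond to the lines $y=0$ and $y=1$, on which it does. We show that the odd cylinder is the line $y=2$, and we treat all $0\le y\le2$.

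For the finite-size formula we use spectral parameters and interpolation, following \cite{DFZJ,DFZJZ}, with the parameters paired at the boundary as in \cite{Kup}. For the asymptotics we adapt the steepest descent method of Deift and Zhou \cite{DZ} to a problem of rank three. The scheme is modelled on the analysis of Jacobi-type weights in \cite{KMVV}, with a different local model.

\subsection{The Temperley--Lieb loop model}
We use the definitions of \cite{dGJP}. A link pattern of size $L=2n$ or $L=2n+1$ is a non-crossing pairing of $L$ sites on the rim of a semi-infinite strip (reflecting boundaries) or cylinder (periodic boundaries). For odd $L$ one site, the defect, is joined to infinity. The generator $e_i$ joins the strands ending at $i$ and $i+1$ and creates a small arc $(i,i+1)$. Closed loops have weight $1$. The Hamiltonian is $H=\sum_i(1-e_i)$, with $1\le i<L$ on the strip and $i\in\mathbb Z/L\mathbb Z$ on the cylinder. Its kernel is spanned by the ground state $\sum_\alpha\psi_\alpha|\alpha\rangle$, and we put $Z_L=\sum_\alpha\psi_\alpha$.

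On the odd cylinder, let $\alpha_*$ be the pattern whose only small arc is $(L,1)$. We normalise by $\psi_{\alpha_*}=1$.

\subsection{The boundary entropy generating function}
Let $\alpha_0$ have the arcs $(2i-1,2i)$, $1\le i\le n$. Gluing $\alpha_0$ to $\alpha$ produces some number $k_\alpha$ of closed loops. The generating function is
\begin{equation}
F_L(x)=\frac1{Z_L}\sum_\alpha\psi_\alpha x^{k_\alpha},
\end{equation}
and the boundary entropy is $-\log F_L(x)$. We write $\tilde F_{2n}=F_{2n}/x$ and $\tilde F_{2n+1}=F_{2n+1}$.

\section{Summary of main results}
\subsection{Exact finite size expressions}
Define
\begin{equation}\label{eq:D}
D_n(x,y)=\det_{0\le i,j<n}\left[\binom{i+j}{2j-i+1}+(x+y)\binom{i+j}{2j-i}+xy\binom{i+j}{2j-i-1}\right].
\end{equation}
After a shift of indices and Pascal's rule, the strip formul\ae\ of \cite[Theorem~1]{dGJP} read
\begin{equation}\label{eq:strip}
F^{\rm(refl)}_{2n}(x)=\frac{D_n(x,0)}{{\rm AV}_{2n+1}},\qquad F^{\rm(refl)}_{2n+1}(x)=\frac{D_n(x,1)}{{\rm C}_{2n+2}}.
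\end{equation}
The combinatorial numbers used here and below are listed in Appendix~\ref{app}.

\begin{theorem}\label{thm:exact}
On the cylinder of odd size,
\begin{equation}
\sum_\alpha\psi_\alpha x^{k_\alpha}=D_n(x,2),\qquad F^{\rm(per)}_{2n+1}(x)=\frac{D_n(x,2)}{{\rm AHT}_{2n+1}}.
\end{equation}
\end{theorem}
For example,
\[
D_3(x,2)=\begin{vmatrix}2+x&2x&0\\1&5+4x&2+7x\\0&5+x&16+14x\end{vmatrix}=140+232x+167x^2+49x^3,
\]
which is the polynomial tabulated for $L=7$ in \cite{dGJP}. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, as a limit of a formula for the inhomogeneous model.

\begin{prop}\label{prop:special}
The coefficient of $x^n$ in $D_n(x,2)$ is ${\rm A}_n^2$. Moreover,
\begin{gather*}
D_n(0,2)=D_n(2,0)={\rm AHT}_{2n},\qquad D_n(1,2)=D_n(2,1)=2^nD_n(\tfrac12,1)={\rm AHT}_{2n+1},\\
D_n(-1,2)=4^{-n}D_n(2,2)={\rm AV}_{2n+1},\qquad 2^nD_n(\tfrac12,0)={\rm A}_n^2,\\
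D_n(-1,0)=(-1)^n{\rm AVH}_{2n+1}^2,\qquad D_n(-1,1)=\begin{cases}{\rm AV}_{n+1}^4,&n\text{ even},\\0,&n\text{ odd}.\end{cases}
\end{gather*}
\end{prop}
These evaluations follow from known determinant and Pfaffian identities, as shown in Appendix~\ref{app}. With Theorem~\ref{thm:exact} they give all the special values conjectured in \cite[Appendix~A]{dGJP}. One of these is $\psi_{\alpha_0}={\rm A}_n^2$ on the odd cylinder, first observed in \cite{BdGN}.

\subsection{Asymptotics}
Let $\mathcal X=\mathbb C\setminus\{x:|x|=1,\ \re x\le\frac12\}$. It contains every real number except $-1$. Each $x\in\mathcal X$ can be written uniquely as
\begin{equation}\label{eq:r}
x=\frac{\sin\frac{\pi(r+1)}3}{\sin\frac{\pi r}3},\qquad -\tfrac12<\re r<\tfrac52,
\end{equation}
and $r=r(x)$ is holomorphic. Put
\begin{equation}\label{eq:lambda}
\lambda(x)=\frac4{3\sqrt3}\,\cot\frac{\pi r}6\;\frac{\sin^2\frac{\pi(r+1)}6}{\sin^2\frac{\pi(r+2)}6}.
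\end{equation}

\begin{theorem}\label{thm:asymp}
In each of the three cases below there is a holomorphic function $\mathcal G$ without zeros on $\mathcal X$ such that, uniformly on compact subsets of $\mathcal X$,
\begin{equation}
\tilde F_L(x)=\mathcal G(x)\,\lambda(x)^n\,n^{g_1(x)}\big(1+O(n^{-1})\big),
\end{equation}
where
\begin{equation}
g_1=\begin{cases}\frac16(1-r^2),&\text{strip, }L=2n,\\[1mm]-\frac16(1-r)^2,&\text{strip, }L=2n+1,\\[1mm]-\frac16(1-r)(2-r),&\text{cylinder, }L=2n+1.\end{cases}
\end{equation}
\end{theorem}
For $x>-1$ our $r$ is that of \cite{dGJP}, and for $x<-1$ it is their $r-3$. In both ranges $\log|\lambda|$ is their $f_0$. The first two cases therefore give their conjectured coefficients $g_0$ and $g_1$ for real $x\ne-1$. At $x=-1$ the conjectured coefficients were computed in \cite[Appendix~C]{dGJP} from the product formul\ae\ in the last line of Proposition~\ref{prop:special} (with $n$ even on the odd strip). So Conjecture~1 of \cite{dGJP} holds for all real $x$.

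The exponent for the odd cylinder is $-h_{2r-1,2r}$, where $h_{r,s}=((3r-2s)^2-1)/24$. This fits the CFT of \cite{DJS}, as the weight of one strand separating two boundaries with parameter $r$. No CFT argument is used in our proofs.

\section{Exact expressions for finite size}\label{sec:exact}
Throughout we write
\[
q=e^{2\pi i/3},\qquad \qb=q^{-1},\qquad\delta=q-\qb,\qquad \{z\}=z+z^{-1},\qquad h(a,b)=a^2+ab+b^2-3 .
\]
The roots of $h(\,\cdot\,,\{z\})$ are $\{qz\}$ and $\{\qb z\}$. If $h(a,b)=0$ and $d=-a-b$, then
\begin{equation}\label{eq:triple}
h(t,a)=(t-b)(t-d),
\end{equation}
and the same holds for every permutation of $a,b,d$.

\subsection{A generating function for the determinant}
Let $G(a,b)$ be holomorphic near $(2,2)$. Expand it in local coordinates $s=\frac{2-a}3+\dots$ and $t=\frac{2-b}3+\dots$, and let $\langle G\rangle_n$ be the determinant of the coefficients of $s^it^j$, $0\le i,j<n$. By triangularity, $\langle G\rangle_n$ does not depend on the higher terms in $s$ and $t$, and
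\[
\langle f(a)g(b)G\rangle_n=\big(f(2)g(2)\big)^n\langle G\rangle_n .
\]
We take this way of handling such determinants from \cite{GX}.

\begin{lemma}\label{lem:gf}
Let $N(a,b)=(2-a)+(x+y)(a+b-1)+xy(2-b)$. Then $D_n(x,y)=\langle3N/h\rangle_n$.
\end{lemma}
\begin{proof}
The $(i,j)$ entry in \eqref{eq:D} is the coefficient of $u$ in $(u+u^2)^i(u^{-1}+u^{-2})^j(1+xu)(1+yu)$. For small $s,t$ the generating function of the entries is therefore
\[
\oint_{|u|=1}\frac{du}{2\pi i}\,\frac{(1+xu)(1+yu)}{(1-su-su^2)(u^2-tu-t)}=\frac{s(1+t)+(x+y)(1-st)+xy\,t(1+s)}{1-3st-s^2t-st^2}.
\]
With $a=\frac{2-s}{1+s}$ and $b=\frac{2-t}{1+t}$, this equals $3N/\big((1+s)(1+t)h\big)$.
\end{proof}

\subsection{The inhomogeneous ground state}
For the rest of this section the boundaries are periodic and $L=2n+1$. Let
\[
\Rc_i(z,z')=\frac{(qz'-\qb z)+(z'-z)e_i}{qz-\qb z'} .
\]
We use the following standard consequence of the Yang--Baxter equation \cite[Section~2.1]{DFZJZ}. The stationary distribution $\pi(z_1,\dots,z_L)$ of the inhomogeneous transfer matrix is a rational function. It is invariant under a simultaneous rotation of the sites and the variables, it reduces to $\psi_\alpha/Z_L$ when all $z_i=1$, and it satisfies
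\begin{equation}\label{eq:exch}
\pi(\dots,z_{i+1},z_i,\dots)=\Rc_i(z_i,z_{i+1})\,\pi(\dots,z_i,z_{i+1},\dots).
\end{equation}
By \eqref{eq:exch}, the quotient of $\Delta=\prod_{i<j}\big((qz_i-\qb z_j)/\delta\big)$ by $\pi_{\alpha_*}$ is symmetric. Hence $\Psi_L=\pi\Delta/\pi_{\alpha_*}$ also satisfies \eqref{eq:exch} and rotation invariance. Its components at $z_i=1$ are the $\psi_\alpha$.

The next lemma is known \cite[Section~2.2]{DFZJZ}; see also \cite{AQNS}. We include a proof because we need the exact normalisation. Let $\varphi_i$ insert a small arc at $(i,i+1)$.

\begin{lemma}\label{lem:psi}
The components of $\Psi_L$ are polynomials of degree at most $L-1$ in each variable. At $(z_i,z_{i+1})=(\qb m,qm)$,
\begin{equation}\label{eq:red}
\Psi_L=-m\prod_{j\ne i,i+1}\frac{(z_j-m)^2}3\;\varphi_i\Psi_{L-2}(\dots,z_{i-1},z_{i+2},\dots).
\end{equation}
\end{lemma}
\begin{proof}
If $\alpha$ has the small arc $(i,i+1)$, then \eqref{eq:exch} reads
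\[
(qz_i-\qb z_{i+1})\frac{\Psi_\alpha|_{z_i\leftrightarrow z_{i+1}}-\Psi_\alpha}{z_{i+1}-z_i}=\sum_{\beta\ne\alpha,\ e_i\beta=\alpha}\Psi_\beta .
\]
The operation on the left preserves polynomiality and the degree bound. Cut the cylinder between $L$ and $1$. Encode a pattern by a path, with a down-step at the right end of each uncut arc and up-steps elsewhere. A pattern whose path has no valley is a rotation of $\alpha_*$. If $\beta$ has a valley at $(i,i+1)$, then $\alpha=e_i\beta$ has a peak there instead. Every other pattern in the sum has more cut arcs than $\beta$, or the same number and a higher path. By descending induction, any rotation invariant solution of \eqref{eq:exch} is determined by its $\alpha_*$ component, and all components of $\Psi_L$ inherit the degree bound from $\Delta$.

At $(z_i,z_{i+1})=(\qb m,qm)$, equation \eqref{eq:exch} forces the components without the arc $(i,i+1)$ to vanish, so $\Psi_L=\varphi_i\Psi'$. From $e_{i+1}\varphi_i=\varphi_{i+1}$ and $e_i\varphi_i=e_i\varphi_{i+1}=\varphi_i$ we get
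\[
\Rc_i(\qb m,z)\Rc_{i+1}(qm,z)\varphi_i=\varphi_{i+1}.
\]
So $\Psi'$ does not depend on where the pair is inserted. It is therefore a rotation invariant solution of \eqref{eq:exch} in size $L-2$. Its $\alpha_*$ component is obtained by putting $(z_L,z_1)=(\qb m,qm)$ in $\Delta$, which gives the factor in \eqref{eq:red}.
\end{proof}

\subsection{The inhomogeneous boundary state}
As in the blob algebra \cite{MS}, a boundary arc may be plain, $\cap$, or marked, $\cap^\bullet$. A closed loop has weight $x$ if it carries at least one mark, and weight $1$ otherwise. The open strand always has weight $1$. Put $\ell(a,b)=\frac13(2-x-a-xb)$ and
\[
K(z)=\sA(z)\,{\cap}+\sB(z)\,{\cap^\bullet},\qquad \sA(z)=\ell(\{z\},\{\qb z\}),\qquad\sB(z)=\frac{q/z-\qb z}\delta .
\]
Then $K(1)=\cap^\bullet$, and
\begin{equation}\label{eq:AB}
\sA+\sB=\ell(\{qz\},\{\qb z\}),\qquad \sA+x\sB=\ell(\{z\},-2\{z\}).
\end{equation}
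Place $K(z_j)$ on the sites $(2j-1,2j)$, leave site $L$ open, and define
\[
\Omega_n(z_1,\dots,z_n;w)=w^{-n}\big\langle K(z_1)\otimes\dots\otimes K(z_n)\,\big|\,\Psi_L(z_1,z_1^{-1},\dots,z_n,z_n^{-1},w)\big\rangle .
\]
When all arguments equal $1$ this is $\sum_\alpha\psi_\alpha x^{k_\alpha}$. We write $a_j=\{z_j\}$ and $c=\{w\}$.

\begin{lemma}\label{lem:sym}
$\Omega_n$ is a symmetric polynomial in $a_1,\dots,a_n$, of degree at most $2n+1$ in each.
\end{lemma}
\begin{proof}
Since $\sA(z)-\sA(1/z)=x(1/z-z)/\delta$, we have $K(1/z)\Rc(z,1/z)=K(z)$. By \eqref{eq:exch}, $\Omega_n$ is invariant under $z_j\to1/z_j$. The degree bound then follows from Lemma~\ref{lem:psi}.

Symmetry follows on applying the reflection equation
\[
\big(K(z)\otimes K(z')\big)\Rc_2(z',1/z)\Rc_1(z',z)=\big(K(z')\otimes K(z)\big)\Rc_2(z,1/z')\Rc_3(1/z,1/z')
\]
to $\Psi_L(\dots,z',z,1/z,1/z',\dots)$. Solutions of this type go back to \cite{LM}. To check the equation, note that its two sides are mirror images. It thus says only that ${\cap^\bullet}\otimes{\cap}$ and ${\cap}\otimes{\cap^\bullet}$ have equal coefficients on the left. With primes denoting values at $z'$, this is
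\[
\sB\sA'-\sA\sB'=\frac{z-z'}{qz-\qb z'}\left[(\sA+x\sB)\sB'+\frac{1-zz'}{q-\qb zz'}(\sA\sB'+\sB\sA'+\sB\sB')\right],
\]
which holds by direct expansion.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $\Pi_k(d)=\prod_{j=1}^k\frac19(a_j-d)^2$.
\begin{enumerate}[label=(\alph*)]
\item If $a_n=\pm1$ and $d=-2a_n$, then $\Omega_n=\frac13a_n(c-d)\,\ell(a_n,d)\,\Pi_{n-1}(d)\,\Omega_{n-1}$.
\item If $h(a_{n-1},a_n)=0$ and $d=-a_{n-1}-a_n$, then
\[
\Omega_n=\tfrac1{81}(d^2-1)^2(c-d)^2\,\ell(a_{n-1},d)\,\ell(a_n,d)\,\Pi_{n-2}(d)^2\,\Omega_{n-2}.
\]
\item If $h(a_n,c)=0$ and $d=-a_n-c$, then for some $w'$ with $\{w'\}=a_n$,
\[
\Omega_n=\tfrac13(4-c^2)\,\ell(c,d)\,\Pi_{n-1}(d)\,\Omega_{n-1}(z_1,\dots,z_{n-1};w').
\]
\end{enumerate}
In (a) and (b) the argument $w$ is unchanged.
\end{lemma}
\begin{proof}
In each case we apply \eqref{eq:red} with $\{m\}=d$. Each remaining pair $(z_j,1/z_j)$ contributes the factor $m^2(a_j-d)^2/9$.

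(a) Take $z_n=\qb m$ with $m=-a_n$. The inserted arc closes $K(z_n)$ into a loop of weight $\sA+x\sB=\ell(a_n,d)$. The other factors are $\Pi_{n-1}(d)$ and $-m(w-m)^2/(3w)=a_n(c-d)/3$.

(b) By Lemma~\ref{lem:sym} we may take $z_{n-1}=q/m$ and $z_n=qm$. The inserted arc joins $K(z_{n-1})$ and $K(z_n)$ into a single arc. By \eqref{eq:AB}, the value of $\sA+\sB$ at either point is the value of $\sA$ at the other. The marked part therefore cancels, leaving $\ell(a_{n-1},d)\ell(a_n,d)\,\cap$ on two sites with variables $(q/m,\qb/m)$. Since ${\cap}\Rc=\cap$, these two variables may be exchanged. We then apply \eqref{eq:red} again, with $1/m$ in place of $m$. The factors combine by $(q/m-m)(\qb/m-m)=d^2-1$ and $(w-m)(w-1/m)=w(c-d)$.

(c) The two possible values of $a_n$ are $\{qw\}$ and $\{\qb w\}$. For the first, take $(1/z_n,w)=(\qb m,qm)$. The open strand runs through the inserted arc and through $K(z_n)$, gaining the weight $\sA+\sB=\ell(c,d)$. It arrives at the site with variable $w'=q/m$. For the second, use symmetry to specialise the first pair instead, and take $(w,z_1)=(\qb m,qm)$ on the adjacent sites $(L,1)$. The weight is again $\ell(c,d)$, and $w'=\qb/m$. In both cases $m^2w'=w$, and the remaining factor is $-m(w'-m)^2/(3w)=(4-c^2)/3$.
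\end{proof}

\subsection{Periodic boundaries, odd size}
Let $Q_c(a,b)$ be the remainder of $\frac19(c+a+b)(a+2b)\,\ell(a,-a-b)$ on division by $h(a,b)$ as a polynomial in $a$. It has degree at most $1$ in $a$ and total degree at most $3$ in $(a,b)$. When $h(a,b)=0$ and $d=-a-b$,
\begin{equation}\label{eq:Q}
Q_c(a,b)=\tfrac19(c-d)(b-d)\,\ell(a,d).
\end{equation}

\begin{prop}\label{prop:inh}
For all $n\ge0$,
\begin{equation}\label{eq:inh}
\Omega_n=\prod_{i=1}^nh(a_i,a_i)\prod_{i<j}\left(\frac{h(a_i,a_j)}{3(a_i-a_j)}\right)^2\det_{1\le i,j\le n}\left[\frac{Q_c(a_i,a_j)}{h(a_i,a_j)}\right].
\end{equation}
\end{prop}
\begin{proof}
Call the right side $\Xi_n$. It is a polynomial, because the determinant vanishes to second order at $a_i=a_j$. As $a_n\to\infty$ the prefactor is $O(a_n^{2n})$, the last column is $O(a_n)$, and the other entries are bounded. So $\Xi_n$ has degree at most $2n+1$ in $a_n$.

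By symmetry, Lemma~\ref{lem:rec} gives $\Omega_n$ at $2+2(n-1)+2=2n+2$ values of $a_n$, and these are generically distinct. Since $\Omega_0=\Xi_0=1$, it suffices to show that $\Xi_n$ obeys the same three recursions.

(a) Here $h(a_n,a_n)=0$, so only the permutations fixing $n$ contribute. By \eqref{eq:triple}, $h(a_j,a_n)/(a_j-a_n)=a_j-d$. By \eqref{eq:Q}, $Q_c(a_n,a_n)=\frac13a_n(c-d)\ell(a_n,d)$.

(b) Write $a=a_{n-1}$ and $b=a_n$. Only the permutations exchanging $n-1$ and $n$ contribute, and we get
\[
\Xi_n=-\frac{h(a,a)h(b,b)}{9(a-b)^2}\,Q_c(a,b)\,Q_c(b,a)\,\Pi_{n-2}(d)^2\,\Xi_{n-2}.
\]
By \eqref{eq:triple}, $-h(a,a)h(b,b)/(a-b)^2=(a-d)(b-d)=3(d^2-1)$. Together with \eqref{eq:Q} this gives the required factor.

(c) Expand column $j$ in partial fractions with respect to the row variable, and use Cauchy's determinant. This gives
\[
\Xi_n=\sum\prod_j\frac{(c-t_j)(a_j-t_j)^2\,\ell(s_j,t_j)}{9(s_j-t_j)}\prod_{i<j}\frac{(a_i-t_j)(a_j-t_i)(s_j-s_i)}{9(a_i-a_j)},
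\]
where for each $j$ we sum over the two orderings $(s_j,t_j)$ of the roots of $h(\,\cdot\,,a_j)$. If $h(a_n,c)=0$, only $(s_n,t_n)=(c,d)$ survives. Its factor in the first product is $\frac19(a_n-d)^2\ell(c,d)=\frac13(4-c^2)\ell(c,d)$. For $j<n$ we have $(c-s_j)(c-t_j)=h(c,a_j)=(a_j-a_n)(a_j-d)$, and hence
\[
(c-t_j)\,\frac{(a_j-d)(a_n-t_j)(c-s_j)}{9(a_j-a_n)}=(a_n-t_j)\,\frac{(a_j-d)^2}9 .
\]
This produces $\Pi_{n-1}(d)$ and replaces $c$ by $a_n$ in every term of $\Xi_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Modulo $h$ we have
\begin{gather*}
(2+a+b)(2-a)\equiv(b+1)^2,\qquad(2+a+b)(a+b-1)\equiv(a+1)(b+1),\\
(a+1)(a+2b)\equiv(b+1)(a-b+3).
\end{gather*}
Therefore $Q_2=\frac1{27}(b+1)^2\big(a+2b+x(a-b+3)\big)$. The last factor is $N$ at $y=2$. Now let all $a_j\to2$ in \eqref{eq:inh}. Since $h(2,2)=9$, the limit is $9^n\langle Q_2/h\rangle_n=\langle3N/h\rangle_n$, which is $D_n(x,2)$ by Lemma~\ref{lem:gf}. The normalisation $Z_L={\rm AHT}_{2n+1}$ is the sum rule of \cite{DFZJZ}, and also follows from Proposition~\ref{prop:special}.
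\end{proof}

\section{Asymptotics}
Theorem~\ref{thm:asymp} will follow from an estimate for consecutive determinants. Put
\begin{equation}\label{eq:kappa}
\gamma=4-r(x)-r(y),\qquad \kappa(\gamma)=\frac{(\gamma-2)^2}6-\frac7{72}.
\end{equation}

\begin{prop}\label{prop:ratio}
There is an absolute constant $B\ne0$ with the following property. Let $0\le y\le2$, and let $x$ range over a compact subset of $\mathcal X$ on which $\gamma\ne0$. Then $D_n(x,y)\neq0$ for all large $n$, and
\[
\frac{D_{n+1}(x,y)}{D_n(x,y)}=B\left(\frac{27}{16}\right)^{2n}\lambda(x)\lambda(y)\left(1-\frac{\kappa(\gamma)}n+O(n^{-2})\right),
\]
both uniformly in $x$.
\end{prop}
The hypotheses imply $\re\gamma>-\frac12$. All estimates below are locally uniform in $x$.

\subsection{A functional equation}
Define
\[
\eta(m)=\frac3{2-\{m\}},\qquad u(m)=\frac{q(m-1)}{m-\qb},\qquad V(m)=\big(1+xu(m)\big)\big(1+yu(m)\big).
\]
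For a function with $P(m)=P(1/m)$, put
\[
\T P(m)=\delta\,\frac{V(m)P(qm)-V(1/m)P(\qb m)}{m^{-1}-m}.
\]
Substitution shows that $N(\{qm\},\{m\})\,\eta(qm)=3V(m)$. Partial fractions in $a$ then give
\[
\frac{3N(a,\{m\})}{h(a,\{m\})}=\sum_{i\ge0}\Big(\frac{2-a}3\Big)^i\,\T\eta^i(m).
\]
By Lemma~\ref{lem:gf}, $D_n$ is the determinant of the coefficients of $\eta^{-j}$ in the expansion of $\T\eta^i$ at $m=1$, for $0\le i,j<n$. This has two consequences.
\begin{enumerate}[label=(\Roman*)]
\item If $P$ is a monic polynomial of degree $n$ in $\eta$ and $\T P=h_n\eta^{-n}+O(\eta^{-n-1})$, then $D_{n+1}=h_nD_n$.
\item If $D_n=0$, there is a polynomial $P\ne0$ of degree less than $n$ in $\eta$ with $\T P=O(\eta^{-n})$.
\end{enumerate}

The points $m$, $qm$ and $\qb m$ lie over the same value of
\[
J=\frac{16m^3}{(1-m^3)^2},
\]
which is a rational function of degree three in $\{m\}$. A \emph{section} over an open set of the $J$-plane is a holomorphic function $P(m)=P(1/m)$ on its preimage in the $m$-sphere. A \emph{frame} is a column of three sections which locally form a basis over the holomorphic functions of $J$. We shall construct explicit frames on three regions, show that they nearly agree on the overlaps, and correct them to a single frame. Its first member will give the polynomial in (I).

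\subsection{Frames away from \texorpdfstring{$J=0$}{J=0}}
Let $\mathcal S$ be the sector $|\arg m|<\pi/3$, and let $\Gamma$ be the ray $\arg m=-\pi/3$, oriented outwards. For $|\arg m|<2\pi/3$ put
\[
v=\left(\frac{1-m^{3/2}}{1+m^{3/2}}\right)^2,\qquad\text{so that}\qquad J=v+v^{-1}-2 .
\]
The map $v$ identifies $\mathcal S$, modulo $m\sim1/m$, with the unit disc. It maps $\Gamma$ anticlockwise onto the unit circle minus $\{1\}$. Near $\Gamma$ we have $v(qm)=v(\qb/m)=1/v(m)$. As $m\to1$, we have $\eta v\to-27/16$.

The map $u$ sends $\mathcal S$ to $\{|u|<1,\ \re u>-\frac12\}$, and sends $\Gamma$ to the arc of the unit circle from $\qb$ through $1$ to $q$. For $x\in\mathcal X$ the factor $1+xu$ has no zero on the closed arc. Its logarithm increases along the arc by $2\pi i(2-r(x))/3$. Indeed, this holds at $x=0$, and \eqref{eq:r} is equivalent to $(1+xq)/(1+x\qb)=e^{2\pi i(2-r)/3}$. So $\log V$ increases by $2\pi i\gamma/3$ along $\Gamma$.

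Let $\varpi(m)=\delta V(m)/(m^{-1}-m)$ and $\sigma=\gamma/3-1/2$. The argument of $(m^{-1}-m)^{-1}$ decreases by $\pi/3$ along $\Gamma$, and its modulus is asymptotic to $(|1-v|/4)^{2/3}$ at both ends. Hence on $\Gamma$,
\[
\varpi=(1-v)^{\sigma+2/3}(1-v^{-1})^{-\sigma}e^{H_1(v)},\qquad V=(1-v)^{\gamma/3}(1-v^{-1})^{-\gamma/3}e^{H_2(v)},
\]
where $H_1$ and $H_2$ are H\"older continuous on the whole circle. Their projections on non-negative and negative Fourier modes are again H\"older continuous. We obtain factorisations $\varpi=\Sigma_2(v)/\Sigma_1(1/v)$ and $V=V_+(v)V_-(1/v)$, whose factors are holomorphic and zero-free in the disc, with $\Sigma_1(0)=1$. Put $\Sigma_3=V_-/V_+$. These functions continue analytically across $\Gamma$, and near $\Gamma$,
\begin{equation}\label{eq:WH}
\Sigma_2(v)=\varpi(m)\Sigma_1(1/v),\qquad V(m)\Sigma_3(v)=V(\qb/m)\Sigma_3(1/v).
\end{equation}
As $v\to1$ in the disc,
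\begin{equation}\label{eq:size}
|\Sigma_1|\asymp|1-v|^{\re\sigma},\qquad|\Sigma_2|\asymp|1-v|^{\re\sigma+2/3},\qquad|\Sigma_3|\asymp|1-v|^{-2\re\gamma/3}.
\end{equation}

\begin{lemma}\label{lem:mean}
$\Sigma_2(0)=B\lambda(x)\lambda(y)$ for an absolute constant $B\neq0$.
\end{lemma}
\begin{proof}
The value $\log\Sigma_2(0)$ is the mean of $\log\varpi$ over the circle. With $m=e^{-i\pi/3}t^2$, the uniform measure is $\frac6\pi\frac{t^2dt}{1+t^6}$ on $t>0$. Put $p=e^{i\pi(r(x)-1)/3}$, so that $\re p>0$. Then
\[
\frac{1+xu}{1+u}=\frac{\sqrt3}{2p\sin\frac{\pi r}3}\;\frac{t^2+p^2}{t^2+1}.
\]
Taking residues in the upper half plane,
\[
\frac6\pi\int_0^\infty\frac{t^2\log(t^2+p^2)}{1+t^6}\,dt=\frac6\pi\int_{-\infty}^\infty\frac{t^2\log(p-it)}{1+t^6}\,dt=2\log\frac{p^2+p+1}{p+1}.
\]
So the geometric mean of $(1+xu)/(1+u)$ is $\frac{2\sqrt3}{9p\sin(\pi r/3)}\big(\frac{p^2+p+1}{p+1}\big)^2$, which equals \eqref{eq:lambda}. The same applies to $y$.
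\end{proof}

Fix small $\epsilon>0$ and then much smaller $\epsilon'>0$, both independent of $n$. Cover the $J$-plane by a disc, a collar of the segment $[-4,0]$, and an outer region:
\[
O_{\rm d}=\{|J|<3\epsilon\},\quad O_{\rm c}=\{|J|>\epsilon,\ 1-2\epsilon'<|v|\le1\},\quad O_{\rm o}=\{|J|>\epsilon,\ |v|<1-\epsilon'\}.
\]
Define
\[
E=\begin{pmatrix}v^{-n}\Sigma_1&v^n\Sigma_2&0\\(1-v)v^{-n}\Sigma_1&(1-v^{-1})v^n\Sigma_2&0\\0&0&n^{2-\gamma}J\Sigma_3\end{pmatrix}.
\]

\paragraph{The outer frame.} Because $0\le y\le2$, the function
\[
\chi(m)=\frac{1+u(m)}{(2+u(m))(1+yu(1/m))}
\]
is holomorphic in $\mathcal S$. From $u(1/m)=-u(m)/(1+u(m))$ we get $\chi(m)V(1/m)+\chi(1/m)V(m)=1$. For $m\in\mathcal S$, give a section the coordinates
\[
Y^{\rm o}(P)=\big(P(m),\ \T P(m),\ \chi(m)P(qm)+\chi(1/m)P(\qb m)\big).
\]
These are functions of $v$. They can be prescribed freely, since
\begin{equation}\label{eq:inv}
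P(\qb m)=V(m)Y^{\rm o}_3-\delta^{-1}(m^{-1}-m)\chi(m)Y^{\rm o}_2 .
\end{equation}
Let $f_{\rm o}$ be the frame on $O_{\rm o}$ with $Y^{\rm o}(f_{\rm o})=E$.

\paragraph{The collar frame.} For $m$ near $\Gamma$ we use the coordinates
\[
Y^{\rm c}(P)=\left(P(m)-\frac{V(qm)}{V(\qb/m)}P(\qb m),\ \T P(m),\ \frac{P(\qb m)}{V(m)}\right).
\]
A section over $O_{\rm c}$ is a pair $\big(P(m),P(\qb m)\big)$, consisting of a function of $v$ and a function of $J$. The third value is $P(qm)=P(\qb/m)$. Let $f_{\rm c}$ consist of the pairs
\[
\big(v^{-n}\Sigma_1,\,0\big),\qquad\big((1-v)v^{-n}\Sigma_1,\,0\big),\qquad n^{2-\gamma}J\,\big(V(qm)\Sigma_3(1/v),\,V(m)\Sigma_3(v)\big).
\]
By \eqref{eq:WH} the last entry is a function of $J$. It has no zeros, and $1,1-v$ is a basis for the functions of $v$ over those of $J$. So $f_{\rm c}$ is a frame. Again by \eqref{eq:WH}, $Y^{\rm c}(f_{\rm c})=E$.

On $O_{\rm c}\cap O_{\rm o}$, equation \eqref{eq:inv} gives $Y^{\rm c}=Y^{\rm o}(I+U)$. Here $U$ is bounded, independent of $n$, and supported in the positions $(2,1)$, $(2,3)$ and $(3,1)$. Conjugation by $\diag(v^{-n},v^n,n^{2-\gamma})$ makes these entries exponentially small. Thus, for some $\epsilon''>0$,
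\begin{equation}\label{eq:co}
f_{\rm c}=\big(I+O(e^{-\epsilon''n})\big)f_{\rm o}.
\end{equation}

\subsection{The frame at \texorpdfstring{$J=0$}{J=0}}
The local model is a third-order analogue of the Airy function. For $\re\mu>0$ let
\[
\cA_\mu(X)=\int_0^\infty t^{\mu-1}e^{Xt-t^3/3}\,dt,\qquad\cB_\mu(X)=e^{-i\pi\mu/3}\cA_\mu(qX)-e^{i\pi\mu/3}\cA_\mu(\qb X).
\]
Integration by parts gives $\mu\cA_\mu=\cA_{\mu+3}-X\cA_{\mu+1}$. This continues both functions to $\re\mu>-1$, $\mu\ne0$. It also shows that the functions $\cA_\mu(q^kX)$ solve $f'''=Xf'+\mu f$.

\begin{lemma}\label{lem:airy}
Let $\xi=\frac23X^{3/2}$. There is a formal series $S(\xi)=1+\kappa(\mu)\xi^{-1}+\dots$ such that, as $X\to\infty$,
\begin{align*}
\cA_\mu(X)&\sim\sqrt\pi\,X^{\mu/2-3/4}e^{\xi}S(\xi),&&|\arg X|<\pi/3,\\
\cB_\mu(X)&\sim-i\sqrt\pi\,X^{\mu/2-3/4}e^{-\xi}S(-\xi),&&|\arg X|<2\pi/3,\\
\cA_\mu(X)&=\Gamma(\mu)(-X)^{-\mu}\big(1+O(X^{-3})\big),&&|\arg(-X)|<2\pi/3 .
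\end{align*}
These hold uniformly in closed subsectors and locally uniformly in $\mu$, and may be differentiated in $X$.
\end{lemma}
\begin{proof}
First let $\re\mu>0$. The first expansion is Laplace's method on the ray through $t=\sqrt X$. The third is Watson's lemma on rays with $|\arg t|<\pi/6$. Rotating the two contours in $\cB_\mu$ and joining them gives
\[
\cB_\mu(X)=-\int_{\sqrt X-i\infty}^{\sqrt X+i\infty}t^{\mu-1}e^{t^3/3-Xt}\,dt,
\]
and the saddle point $t=\sqrt X$ gives the second expansion. In the variable $\xi$ the differential equation is
\[
f'''+\xi^{-1}f''-\tfrac19\xi^{-2}f'=f'+\tfrac23\mu\xi^{-1}f .
\]
It is invariant under $\xi\to-\xi$, so the same series $S$ occurs in both exponential expansions. Substituting $f=\xi^se^\xi S(\xi)$ with $s=\mu/3-1/2$ gives the first coefficient $\frac12(3s^2-s)-\frac1{18}=\kappa(\mu)$. All coefficients are polynomials in $\mu$. The expansions therefore satisfy the contiguity relation identically in $\mu$, and so extend to $\re\mu>-1$. Differentiation is justified by Cauchy's estimates.
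\end{proof}

Near $m=0$ write $\log\big(V(1/m)/V(m)\big)=\sum_{k\ge0}c_km^k$, with $c_0=2\pi i\gamma/3$. Define
\[
\mu=\frac3{2\pi i}\sum_{3\mid k}c_km^k,\qquad\theta(m)=\exp\sum_{3\nmid k}\frac{c_km^k}{q^k-\qb^k}.
\]
Then $\mu$ is a holomorphic function of $J$, equal to $\gamma$ at $J=0$, and we may set
\begin{equation}\label{eq:gauge}
\omega(m)=e^{i\pi\mu/3}V(m)\theta(qm)=e^{-i\pi\mu/3}V(1/m)\theta(\qb m).
\end{equation}
We take $\epsilon$ so small that $\mu\ne0$ and $|\mu-\gamma|\le\frac12$ on the closure of $O_{\rm d}$. Put
\[
\tau=-\log v=4\operatorname{artanh}m^{3/2},\qquad X_1=(3\tau/2)^{2/3},\qquad X=n^{2/3}X_1 .
\]
Then $X_1$ is a holomorphic local coordinate at $m=0$ with $X_1(qm)=qX_1(m)$. Also $\xi=n\tau$ and $J=4\sinh^2(\tau/2)$.

Let $s=\mu/3-1/2$ and $\mathsf D=\frac23X\partial_X-s$, where the derivative is taken at fixed $\mu$. Define three sections over $O_{\rm d}$:
\[
P_1=n^{-s}\theta\cA_\mu,\qquad P_2=n^{-s-1}\theta\,\mathsf D\cA_\mu,\qquad P_3=n^{2\mu/3-\gamma}\theta\,\big(\tfrac49X^3-\mathsf D^2+\mathsf D-2\kappa(\mu)\big)\cA_\mu .
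\]
Up to a zero-free factor, $\det[P_k(q^lm)]$ is $m^3$ times the Wronskian of the functions $\cA_\mu(q^lX)$. That Wronskian is independent of $X$. It is non-zero, because $\cA_\mu^{(k)}(0)=3^{(\mu+k)/3-1}\Gamma\big(\frac{\mu+k}3\big)\ne0$. Comparison with the frame $1,m,m^2$ shows that $\mathbf P=(P_1,P_2,P_3)^T$ is a frame.

Let $Y$ stand for $Y^{\rm o}$ on $O_{\rm d}\cap O_{\rm o}$ and for $Y^{\rm c}$ on $O_{\rm d}\cap O_{\rm c}$. By \eqref{eq:gauge},
\[
\T(\theta\cA_\mu)=\frac{\delta\omega}{m^{-1}-m}\,\cB_\mu(X),\qquad Y_1^{\rm c}(\theta\cA_\mu)=-e^{-i\pi\mu/3}\theta\,\cB_\mu(qX).
\]
Lemma~\ref{lem:airy} and \eqref{eq:gauge} now give the same expansion on both overlaps:
\[
Y(\theta\cA_\mu)\sim\Big(n^sv^{-n}\Lambda_1S(n\tau),\ n^sv^n\Lambda_2S(-n\tau),\ n^{-2\mu/3}\Lambda_3\big(1+O(n^{-2})\big)\Big),
\]
where
\[
\Lambda_1=\sqrt\pi\,\theta X_1^{\mu/2-3/4},\qquad\Lambda_2=\frac{-i\sqrt\pi\,\delta\omega}{m^{-1}-m}X_1^{\mu/2-3/4},\qquad\Lambda_3=\frac{\Gamma(\mu)\,\omega X_1^{-\mu}}{V(m)V(1/m)} .
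\]
The operators defining $P_2$ and $P_3$ commute with $X\to qX$. They send $\xi^se^{\pm\xi}S(\pm\xi)$ to $\xi^se^{\pm\xi}$ times $\pm\xi+\kappa(\mu)+O(\xi^{-1})$ and $O(\xi^{-1})$ respectively. They multiply the algebraic expansion by $O(1)$ and $\xi^2+O(1)$ respectively. Therefore
\begin{equation}\label{eq:YP}
Y(\mathbf P)=(I+\mathcal E)M,\qquad M=\begin{pmatrix}1&1&0\\\tau&-\tau&0\\0&0&1\end{pmatrix}\diag\big(v^{-n}\Lambda_1,\,v^n\Lambda_2,\,n^{2-\gamma}\tau^2\Lambda_3\big).
\end{equation}
The upper left $2\times2$ block of $\mathcal E$ is
\begin{equation}\label{eq:block}
\frac{\kappa(\mu)}n\begin{pmatrix}0&\tau^{-2}\\1&0\end{pmatrix}+O(n^{-2}).
\end{equation}
The remaining entries are $O(n^{-3/2+|\mu-\gamma|})=O(n^{-1})$.

\begin{lemma}\label{lem:match}
$W=EM^{-1}$ is independent of $n$ and extends to a holomorphic invertible function of $J$ on $O_{\rm d}$. It is block diagonal. At $J=0$ its $2\times2$ block is upper triangular with equal diagonal entries.
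\end{lemma}
\begin{proof}
For small $m\in\Gamma$, equation \eqref{eq:gauge} gives
\[
\Lambda_2(m)=\varpi(m)\Lambda_1(qm),\quad\Lambda_2(qm)=\varpi(\qb/m)\Lambda_1(m),\quad V(m)\Lambda_3(m)=V(\qb/m)\Lambda_3(qm).
\]
By \eqref{eq:WH} the $\Sigma_k$ satisfy the same relations. Regard each $\Sigma_k/\Lambda_k$ as a function of $\tau$ in $\re\tau\ge0$. Then $\zeta(\tau)=(\Sigma_1/\Lambda_1)(\tau)$ is continued to $\re\tau\le0$ by $(\Sigma_2/\Lambda_2)(-\tau)$, and $\Sigma_3/\Lambda_3$ continues to an even function. By \eqref{eq:size} and $\mu-\gamma=O(\tau^2)$, both functions and their reciprocals are bounded near $\tau=0$. They are thus holomorphic and zero-free.

It follows that $W_{33}=J\Sigma_3/(\tau^2\Lambda_3)$ is a zero-free function of $J$. The $2\times2$ block of $W$ expresses $\zeta(\tau)$ and $(1-e^{-\tau})\zeta(\tau)$ in the basis $1,\tau$ over the even functions. Its determinant is $\zeta(\tau)\zeta(-\tau)\sinh(\tau)/\tau$, and its value at $0$ is $\left(\begin{smallmatrix}\zeta(0)&\zeta'(0)\\0&\zeta(0)\end{smallmatrix}\right)$.
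\end{proof}

We take $f_{\rm d}=W\mathbf P$. By \eqref{eq:YP}, the transition matrix from $f_{\rm o}$ or $f_{\rm c}$ to $f_{\rm d}$ is $G=W(I+\mathcal E)W^{-1}=I+O(n^{-1})$. By \eqref{eq:block} and Lemma~\ref{lem:match},
\begin{equation}\label{eq:res}
\frac1{2\pi i}\oint_{|J|=2\epsilon}G_{12}\,dJ=\frac{\kappa(\gamma)}n+O(n^{-2}).
\end{equation}

\subsection{Gluing the frames}
\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
For $k,l\in\{{\rm o,c,d}\}$ write $f_k=G_{kl}f_l$ on $O_k\cap O_l$. The matrices $G_{kl}$ are holomorphic and equal to $I+O(n^{-1})$. We split them by the standard $\bar\partial$ argument.

Take a fixed smooth partition of unity $\rho_k$ subordinate to the cover, and put $H_k=\sum_l\rho_lG_{lk}$ on $O_k$. Since $H_kG_{kl}=H_l$, the matrix $\Theta=(\bar\partial H_k)H_k^{-1}$ does not depend on $k$. It is $O(n^{-1})$ and is supported in a fixed compact set. The solid Cauchy transform is bounded in the supremum norm on functions with such support. For large $n$ a Neumann series therefore solves $\bar\partial Q=-Q\Theta$, with $Q=I+O(n^{-1})$ and $Q(\infty)=I$.

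The matrices $R_k=QH_k=I+O(n^{-1})$ are holomorphic, and $R_{\rm o}(\infty)=I$. They satisfy $R_kG_{kl}=R_l$, so $f=R_kf_k$ is a frame over the whole $J$-plane.

Write $R_{\rm o}=I+R^{(1)}/J+\dots$ at infinity. We compute $R^{(1)}$ by shrinking a large circle to $|J|=2\epsilon$. By \eqref{eq:co}, replacing $R_{\rm o}$ by $R_{\rm c}$ in the collar costs an exponentially small error. On the small circle both matrices have the form $R_{\rm d}+(G-I)+O(n^{-2})$, and $R_{\rm d}$ integrates to zero. So \eqref{eq:res} gives
\[
R^{(1)}_{12}=\frac{\kappa(\gamma)}n+O(n^{-2}).
\]

Let $P$ be the first member of $f$. Its coordinates $Y^{\rm o}(P)$ form the first row of $R_{\rm o}E$. As $v\to0$ at fixed $n$,
\[
P(m)=v^{-n}\big(1+O(v)\big),\qquad\T P=v^n\Sigma_2(0)\big(1-R^{(1)}_{12}+O(v)\big),\qquad Y_3^{\rm o}(P)=O(1).
\]
By \eqref{eq:inv}, $P$ is regular at $m=q^{\pm1}$. Its only singularity on the sphere is then the pole at $m=1$, so $P$ is a polynomial of degree $n$ in $\eta$. From (I) and $\eta v\to-27/16$ we obtain
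\[
D_{n+1}=\left(\tfrac{27}{16}\right)^{2n}\Sigma_2(0)\big(1-R^{(1)}_{12}\big)D_n .
\]
By Lemma~\ref{lem:mean} this is the stated formula, provided that $D_n\ne0$.

Suppose $D_n=0$, and let $P$ now be as in (II). Its coefficients in the frame $f$ are entire functions of $J$, equal to $Y^{\rm o}(P)E^{-1}R_{\rm o}^{-1}$ near infinity. The matrix $E\diag(v^n,v^{1-n},v)$ is holomorphic and invertible at $v=0$, whereas $Y^{\rm o}(P)\diag(v^n,v^{1-n},v)=O(v)$. The coefficients therefore vanish at infinity. Liouville's theorem gives $P=0$, a contradiction.
\end{proof}

\subsection{The strip and the odd cylinder}
\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
By \eqref{eq:strip} and Theorem~\ref{thm:exact}, $F_L(x)=D_n(x,y)/D_n(1,y)$ with $y=0,1,2$ in the three cases. The corresponding values of $r(y)$ are $2,1,\frac12$. Since $r(1)=\lambda(1)=1$, Proposition~\ref{prop:ratio} gives
\[
\frac{F_{L+2}(x)}{F_L(x)}=\lambda(x)\Big(1+\frac{g_1}n+O(n^{-2})\Big),\qquad g_1=\frac{(1-r(y))^2-(2-r(x)-r(y))^2}6,
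\]
wherever $\gamma\ne0$. These are the three stated exponents. For large $n$ the functions $\tilde F_L\lambda^{-n}n^{-g_1}$ are non-zero, and their consecutive ratios are $1+O(n^{-2})$. They converge locally uniformly, with error $O(n^{-1})$, to a zero-free holomorphic function $\mathcal G$.

The only point with $\gamma=0$ is $x=0$ on the even strip. There $\tilde F_L$ is still holomorphic, so the maximum principle extends the convergence and its rate to a neighbourhood of $0$. The product formula for $\tilde F_{2n}(0)$ established in \cite[Appendices~A.3 and~C.1]{dGJP} gives $\mathcal G(0)=3/\sqrt{2\pi}\ne0$.
\end{proof}

\section{Conclusion}
The boundary loop generating function is now known at finite size for both geometries and both parities. The even strip, the odd strip and the odd cylinder are the cases $y=0,1,2$ of one determinant, and their logarithmic terms all come from the coefficient $\kappa(\gamma)$. Proposition~\ref{prop:ratio} also applies to the spin chain scalar products of \cite{HL} at even length, for $0\le y\le2$.

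We have not found the amplitude $\mathcal G(x)$ in closed form, nor the corrections of higher order. It would also be good to understand directly why a periodic loop model and an open spin chain lead to the same determinant.

\appendix
\section{Combinatorial numbers and special values}\label{app}
The notation is that of \cite{dGJP}:
\begin{gather*}
{\rm A}_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},\qquad{\rm AHT}_{2n}={\rm A}_n^2\prod_{j=0}^{n-1}\frac{3j+2}{3j+1},\qquad{\rm AHT}_{2n+1}=\prod_{j=1}^n\frac43\left(\frac{(3j)!\,j!}{(2j)!^2}\right)^2,\\
{\rm AV}_{2n+1}=\prod_{j=0}^{n-1}\frac{(3j+2)(6j+3)!(2j+1)!}{(4j+3)!(4j+2)!},\qquad{\rm C}_{2n}=\prod_{j=0}^{n-1}\frac{(3j+1)(6j)!(2j)!}{(4j)!(4j+1)!},
\end{gather*}
and ${\rm AVH}_{2n+1}={\rm AV}_{2\lfloor n/2\rfloor+1}{\rm C}_{2\lfloor(n+1)/2\rfloor}$. We now prove Proposition~\ref{prop:special}.

\subsection{Values on the line \texorpdfstring{$y=2$}{y=2}}
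At $(x,y)=(1,0)$, $(-1,2)$ and $(2,2)$, the polynomial $N$ equals $b+1$, $3(b-1)$ and $3(a+2)$ respectively. Lemma~\ref{lem:gf} and \eqref{eq:strip} give $D_n(-1,2)=4^{-n}D_n(2,2)=D_n(1,0)={\rm AV}_{2n+1}$.

Next we use Krattenthaler's evaluation \cite{Kratt}, in which $(z)_i$ is the rising factorial:
\[
\det_{0\le i,j<n}\left[\frac{(k+l+i+j-1)!}{(k+2i-j)!\,(l+2j-i)!}\right]=\prod_{i=0}^{n-1}\frac{i!\,(k+l+i-1)!\,(2k+l+2i)_i\,(k+2l+2i)_i}{(k+2i)!\,(l+2i)!}.
\]
Consider the entries of \eqref{eq:D} at $y=2$. The coefficient of $x$, the value at $x=0$ and the value at $x=1$ are $3j+1$, $3j+2$ and $3j+3$ times the entry above, with $(k,l)=(1,0)$, $(0,1)$ and $(1,1)$ respectively. The three determinants are thus ${\rm A}_n^2$, ${\rm AHT}_{2n}$ and ${\rm AHT}_{2n+1}$.

The strip values at $x=2$ and $x=\frac12$ follow from $D_n(x,y)=D_n(y,x)=(xy)^nD_n(1/x,1/y)$. The second equality is transposition of the matrix.

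\subsection{The strip at \texorpdfstring{$x=-1$}{x=-1}}
Use the local coordinate $s=(2+3a-a^3)/27$, and likewise $t$ for $b$. Put $\phi=(2-a)/3$ and $\tilde\phi=\phi(1-\phi)$. Then $s=\phi(1-\phi)^2$, so
\[
\phi=\sum_{k\ge0}\frac1{k+1}\binom{3k+1}ks^{k+1},\qquad\tilde\phi=\sum_{k\ge0}\frac1{2k+1}\binom{3k}ks^{k+1}.
\]
For $f=\sum f_ks^k$ let $H^{(l)}_k(f)=\det_{0\le i,j<k}[f_{i+j+l}]$. It is known (see \cite{GX}) that
\[
H^{(1)}_k(\phi)=H^{(2)}_k(\tilde\phi)={\rm AV}_{2k+1},\qquad H_k^{(1)}(\tilde\phi)={\rm C}_{2k},\qquad H^{(2)}_k(\phi)={\rm C}_{2k+2}.
\]
Write $[f,g](s,t)=(f(s)-f(t))(g(s)-g(t))/(s-t)$. Since $s-t=(b-a)h/27$, we have at $x=-1$
\[
\frac{3N}h=[\phi,\phi]\quad(y=1),\qquad\frac{a+1}3\cdot\frac{3N}h=[\phi,\tilde\phi]-1\quad(y=0).
\]

Okada's Pfaffian identity \cite{Okada} states that
\[
\operatorname{Pf}_{1\le i,j\le2k}\frac{(f_i-f_j)(g_i-g_j)}{s_i-s_j}=\pm\frac{\det[s_i^l\,|\,f_is_i^l]\;\det[s_i^l\,|\,g_is_i^l]}{\prod_{i<j}(s_j-s_i)},
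\]
for independent variables $s_i,f_i,g_i$, where each block has columns $0\le l<k$. Take $f_i=f(s_i)$, $g_i=g(s_i)$ and let all $s_i\to0$. The coefficient matrix of $[f,g]$ on the indices $0,\dots,2k-1$ then has Pfaffian $\pm H_k^{(1)}(f)H_k^{(1)}(g)$.

Now use $2k+2$ points, and first let the last one be $(s,f,g)=(T^2,T,T)$ with $T\to\infty$. The last column becomes constant. The same limit $s_i\to0$ shows that the Pfaffian on the indices $1,\dots,2k$ is $\pm H_k^{(2)}(f)H_k^{(2)}(g)$.

Antisymmetric matrices of odd size are singular, and the term $-1$ changes only the $(0,0)$ entry. Hence $D_{2k+1}(-1,1)=0$, and
\[
D_{2k}(-1,1)={\rm AV}_{2k+1}^4,\quad D_{2k}(-1,0)=({\rm AV}_{2k+1}{\rm C}_{2k})^2,\quad D_{2k+1}(-1,0)=-({\rm AV}_{2k+1}{\rm C}_{2k+2})^2 .
\]
This completes the proof of Proposition~\ref{prop:special}.\qed

\end{document}
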